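\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\state}[1]{\left\vert #1 \right\rangle}
\newcommand{\dstate}[1]{\left\langle #1 \right\vert}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Linear sketches, contextuality and reliable computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contextuality is necessary for a computational advantage in measurement based computation (MBQC) with linear control. I prove that reliable computation needs strictly more. To each resource I attach a weight, which is at most one for all non contextual resources and for many contextual ones. An adaptive MBQC on any number of resources of weight at most one learns no more about its input than a random linear sketch of mean dimension at most one. Thus Mermin's system, contextual at visibility above $1/2$, cannot compute reliably at visibility up to $1/\sqrt3$. For noisy $N$-qubit GHZ states the computational threshold is $\Theta(N^{-1/2})$, although contextuality is already present above $2^{-(N-1)/2}$. This answers a question of Oestereich and Galv\~ao. It also lowers from $1/4$ to $(3-\sqrt3)/6$ the upper bound on the noise threshold of circuits with exact XOR and noisy AND gates.
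\end{abstract}

\section{Introduction}

A linear sketch of a bit string is a short list of its parities. Physicists meet it as the syndrome of a code, and computer scientists as a tool in communication complexity\footnote{S.~Kannan, E.~Mossel and G.~Yaroslavtsev, \emph{Linear sketching over $\mathbb F_2$}, arXiv:1611.01879.}. In this paper sketches measure what an MBQC can extract from a resource which is contextual but noisy.

The starting point is a theorem of Raussendorf\footnote{\label{Rau}R.~Raussendorf, \emph{Contextuality in measurement-based quantum computation}, Phys. Rev. A \textbf{88} (2013), 022322.}, which Dridi\footnote{R.~Dridi, \emph{Very ample line bundles, contextuality and quantum computation}, arXiv preprint, December 2014.} recast in terms of line bundles: a non contextual MBQC whose controller only adds modulo 2 computes an affine function. Dridi went on to ask for a scheme that would turn contextuality into computation whenever it is present.

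Mermin's system\footnote{N.~D. Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.} shows what is at stake. Consider the GHZ state of \emph{visibility} $v\in[0,1]$,
$$\rho_N(v)=v\state{GHZ}\dstate{GHZ}+(1-v)\frac{\bf 1}{2^N},\qquad \state{GHZ}=\frac{\state{0\cdots0}+\state{1\cdots1}}{\sqrt2}.$$
Take $N=3$. On qubit $j$ measure $\sigma_x$ if $q_j=0$ and $\sigma_y$ if $q_j=1$, and call the outcome $(-1)^{s_j(q_j)}$. Each of the four equations
\begin{equation}\label{mermin}
s_1(a)+s_2(b)+s_3(a+b)=a+b+ab,\qquad a,b\in\Z_2,
\end{equation}
holds with probability $(1+v)/2$. Their sum is $0=1$, so a global assignment of outcomes satisfies at most three of them, and the system is contextual for $v>1/2$. The same equations give the controller an AND gate\footnote{J.~Anders and D.~E. Browne, \emph{Computational power of correlations}, Phys. Rev. Lett. \textbf{102} (2009), 050502.} of \emph{bias} $v$, the bias being the probability of success minus that of failure. Now let the controller use as many copies as it likes. One says that the resource \emph{computes reliably} if there is $b_0>0$ such that every Boolean function, of any number of bits, can be evaluated with bias at least $b_0$ on every input. Is $v>1/2$ enough?

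The known refinements of Raussendorf's theorem do not decide this. Its algebraic form, recently extended to adaptive computations\footnote{S.~Abramsky, R.~S. Barbosa, C.~Constantin and M.~Karvonen, \emph{Algebraic paradoxes in adaptive quantum computation}, arXiv:2607.26157.}, concerns deterministic outputs. Its quantitative form\footnote{S.~Abramsky, R.~S. Barbosa and S.~Mansfield, \emph{Contextual fraction as a measure of contextuality}, Phys. Rev. Lett. \textbf{119} (2017), 050504.} bounds the error from below by a multiple of the non contextual fraction of the whole resource, and this fraction tends to zero as copies are added. In the other direction, an AND gate of bias $v>2/3$ suffices\footnote{\label{Bra}G.~Brassard, H.~Buhrman, N.~Linden, A.~A. M\'ethot, A.~Tapp and F.~Unger, \emph{Limit on nonlocality in any world in which communication complexity is not trivial}, Phys. Rev. Lett. \textbf{96} (2006), 250401.}. Oestereich and Galv\~ao\footnote{\label{OG}A.~L. Oestereich and E.~F. Galv\~ao, \emph{Reliable computation from contextual correlations}, arXiv:1706.09757.} showed that certain arbitrarily small violations of non contextuality suffice too, and asked whether any amount of contextuality does. Shutty, Wootters and Hayden\footnote{N.~Shutty, M.~Wootters and P.~Hayden, \emph{Tight limits on nonlocality from nontrivial communication complexity; a.k.a. reliable computation with asymmetric gate noise}, FOCS 2020, arXiv:1809.09748.} proved that $v<2/3$ fails for formulas whose XOR gates are also noisy. For circuits with exact XOR gates, which is the situation of MBQC, their conclusion rests on a conjecture. As far as I know, impossibility there had been proved only in the non contextual range $v\le1/2$.

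I prove it for $v\le1/\sqrt3$, so the answer to Oestereich and Galv\~ao is no. This is a case of Theorem~\ref{main}, which replaces non contextuality by the weaker hypothesis of \emph{weight at most one}, with no limit on size, depth or fan-out. For $v<1/\sqrt3$ the bias attainable on any function is bounded by a constant times a fixed power of its best affine bias (Corollary~\ref{bias}). The same theorem, with a matching construction, locates the computational threshold of $\rho_N(v)$ within a factor $\sqrt e+o(1)$ (Theorem~\ref{thresholds}).

\section{Linear sketches}

All random variables below take finitely many values. Let the input $x\in\Z_2^n$ have a distribution $\mu$, and let $F$ be a real function of $x$. What a random variable $Y$ knows about $F$ is measured by
$$I(Y):=\E\big[\,\E[F\mid Y]^2\,\big].$$
If $Y'$ is computed from $Y$ and from randomness independent of $(x,Y)$, then $I(Y')\le I(Y)$ by Jensen's inequality. I call this \emph{monotonicity}. For a bit $o$, Cauchy--Schwarz gives
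\begin{equation}\label{cs}
\big(\E[F\,(-1)^o]\big)^2\le I(o).
\end{equation}

The first lemma says that a bit received with bias $v$ is worth no more than a bit received exactly with probability $v^2$ and otherwise lost. It is a quadratic version of a known strong data processing inequality\footnote{\label{ES}W.~Evans and L.~J. Schulman, \emph{Signal propagation and noisy circuits}, IEEE Trans. Inform. Theory \textbf{45} (1999), 2367--2373. For the comparison with erasures and its use on networks, see Y.~Polyanskiy and Y.~Wu, \emph{Strong data-processing inequalities for channels and Bayesian networks}, arXiv:1508.06025.}.

\begin{lemma}\label{noise}
Let $Z$ and $\eta$ take values $\pm1$, with $\eta$ independent of $(x,Y,Z)$ and $\E\eta=v$. Then
$$I(Y,\eta Z)\le(1-v^2)\,I(Y)+v^2\,I(Y,Z).$$
\end{lemma}

\begin{proof}
Every function of a sign is affine. Hence, for each value of $Y$, the conditional expectation of $F$ given $Z$ is its linear regression on $Z$, and
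$$I(Y,Z)-I(Y)=\E\left[\frac{\Cov(F,Z\mid Y)^2}{\Var(Z\mid Y)}\right],$$
with $0/0=0$. Replacing $Z$ by $\eta Z$ multiplies the covariance by $v$. It changes the variance from $1-\E[Z\mid Y]^2$ to $1-v^2\E[Z\mid Y]^2$, which is no smaller. So $I(Y,\eta Z)-I(Y)\le v^2(I(Y,Z)-I(Y))$.
\end{proof}

A \emph{sketch} is a vector space $W$ of linear forms on $\Z_2^n$. Observing $W$ means observing the values at $x$ of all its forms, or equivalently of a basis, and $I(W)$ refers to this observation. A sketch of small dimension knows little.

\begin{lemma}\label{small}
Let $\dim W=d$.
\begin{enumerate}
\item[(i)] Let $F=(-1)^f$ for a Boolean function $f$, and let
$$\lambda:=\max_{u\in\Z_2^n}\big|\E(-1)^{f(x)+u\cdot x}\big|$$
be the best bias of an affine approximation to $f$ under $\mu$. Then $I(W)\le\min(1,2^{d/2}\lambda)$.
\item[(ii)] If $\mu$ is uniform and $F=\sum_i(-1)^{x_i}$, then $I(W)\le d$.
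\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a basis of $W$, $\varphi=\E[F\mid W]$ is a function $\Z_2^d\to[-1,1]$, taken to be zero at points of probability zero. Thus $I(W)\le1$. By Parseval and Cauchy--Schwarz its Fourier coefficients satisfy $\sum_u|\hat\varphi(u)|\le2^{d/2}$, and
$$I(W)=\E[F\varphi]=\sum_{u\in W}\hat\varphi(u)\,\E(-1)^{f(x)+u\cdot x}\le2^{d/2}\lambda .$$
(ii) A coordinate $x_i$ which does not belong to $W$ is independent of the observation. So $\E[F\mid W]=\sum_{i:\,x_i\in W}(-1)^{x_i}$, a sum of at most $d$ orthonormal terms.
\end{proof}

\section{Weighted boxes}

A \emph{box} on $N$ sites is a family of distributions $P(s|q)$ of outcomes $s\in\Z_2^N$, one for each context $q\in\Z_2^N$, such that the marginal on any set of sites depends only on the settings of those sites. A function $K:\Z_2^N\to[-1,1]$ defines the \emph{parity box} with correlator $K$,
$$P_K(s|q)=2^{-N}\big(1+(-1)^{s_1+\cdots+s_N}K(q)\big).$$
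Any $N-1$ of its outcomes are uniform, and mixing parity boxes amounts to mixing their correlators. The \emph{rank} of a Boolean function $g$ is the least $k$ for which $g=\ell_0+h(\ell_1,\dots,\ell_k)$, with $\ell_i$ linear forms and $h$ any Boolean function. Affine functions have rank $0$.

I assign a \emph{cost} to three types of boxes.
\begin{enumerate}
\item[(A)] A global section, $s_j=\alpha_j+\beta_jq_j$ with fixed $\alpha_j,\beta_j\in\Z_2$, costs $1$.
\item[(B)] A parity box with correlator $v(-1)^g$, where $0\le v\le1$ and $g$ has rank $k$, costs $(k+1)v^2$. In particular white noise costs $0$.
\item[(C)] Any box on $N$ sites may be charged the cost $2N$.
\end{enumerate}
A box has \emph{weight at most $w$} if it is a finite mixture of boxes of these types with average cost at most $w$. A box is \emph{non contextual} if it is a mixture of global sections, and then it has weight at most $1$. The examples below show that the converse fails.

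The \emph{Mermin box} of visibility $v$ is the box of the introduction, and the \emph{CHSH box} is the parity box with correlator $v(-1)^{q_1q_2}$. More generally, one gets a box from $\rho_N(v)$ by choosing two spin observables $O_j(0),O_j(1)$ on each qubit, that is, observables $\vec a\cdot\vec\sigma$ with $|\vec a|=1$. They are \emph{equatorial} if $O_j(q_j)=\cos\phi_j(q_j)\,\sigma_x+\sin\phi_j(q_j)\,\sigma_y$.

\begin{proposition}\label{weights}
The following boxes have weight at most $w$.
\begin{enumerate}
\item[(i)] Any box on $N$ sites, mixed with a proportion $1-v$ of white noise: $w=2Nv$.
\item[(ii)] The state $\rho_N(v)$ with equatorial observables: $w=(N+1)v^2$. With arbitrary spin observables and $v\le1/2$: $w=v+(N+1)v^2/(1-v)$.
\item[(iii)] The CHSH and Mermin boxes: $w=3v^2$.
\item[(iv)] The Werner state $\rho_2(v)$ with arbitrary spin observables, for $v\le v_0:=\big((3-\sqrt3)/2\big)^{1/2}$: $w=v/v_0$.
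\end{enumerate}
\end{proposition}

\begin{proof}
(i) is immediate.

(ii) Split the GHZ projector into its diagonal and off-diagonal parts. This gives
$$P(s|q)=v\,P_{\rm diag}(s|q)+2^{-N}\big(1-v+v(-1)^{s_1+\cdots+s_N}K(q)\big),$$
where $K(q)={\rm Re}\prod_j\dstate{1}O_j(q_j)\state{0}\in[-1,1]$. The box $P_{\rm diag}$ comes from a mixture of two product states, so it is non contextual. As a point of a cube, $K$ is a mixture of vertices $(-1)^g$, and each $g$ has rank at most $N$. Thus $P$ is $P_{\rm diag}$ with probability $v$, and otherwise a box of type (B) with visibility $v/(1-v)$. This is the second bound. For equatorial observables $P_{\rm diag}$ is uniform, so $P$ is the parity box with correlator
\begin{equation}\label{cos}
vK(q)=v\cos\big(\phi_1(q_1)+\cdots+\phi_N(q_N)\big),
\end{equation}
which gives the first bound.

(iii) The function $q_1q_2$ has rank $2$. So has the majority $g=q_1+(q_1+q_2)(q_1+q_3)$. If $|q|$ is the number of ones in $q$, the Mermin correlator is
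$$v\cos(\pi|q|/2)=\tfrac12\,v(-1)^{g}+\tfrac12\,v(-1)^{g+q_1+q_2+q_3}.$$

(iv) The box is a parity box with correlator $K(q)=v\,\vec a_{q_1}\cdot\vec b_{q_2}$ for some unit vectors. Write its Fourier expansion as $K=\sum_{i=1}^4p_iy_i$, where $p_1\ge\cdots\ge p_4\ge0$ and the $y_i$ are the four characters of $\Z_2^2$ up to sign. The product $y_1y_2y_3y_4$ is constant, and $y_1=y_2=y_3$ at exactly one context. If the product is $+1$, evaluating at that context gives $\sum p_i\le v$. The box is then a mixture of the $P_{y_i}$, which cost $1$, and of white noise, so its weight is at most $v$.

If the product is $-1$, then $\frac12\sum y_i=(-1)^g$ for a non affine $g$, and
$$K=2\sqrt3\,p_4\cdot\frac{(-1)^g}{\sqrt3}+\sum_{i\le3}(p_i-p_4)\,y_i .$$
The four correlators on the right cost $1$ each. Their coefficients add up to $S=p_1+p_2+p_3+rp_4$, where $r=2\sqrt3-3$. It suffices to show $S\le v/v_0$, since the remaining probability can be given to white noise. We have
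$$S=\sum_qK(q)\,\tfrac14\big(y_1+y_2+y_3-r\,y_1y_2y_3\big)(q).$$
The coefficient of $K(q)$ has modulus $\alpha=(3-r)/4=v_0^2$ at one context and $\beta=(1+r)/4=1-\alpha$ at the other three. Its sign is $(-1)^{g(q)}$, which is negative an odd number of times. After relabelling the vectors and changing their signs,
$$S\le v\big(|\alpha\vec b_0+\beta\vec b_1|+\beta|\vec b_0-\vec b_1|\big)
\le v\Big(\frac{|\alpha\vec b_0+\beta\vec b_1|^2}{\alpha}+\beta|\vec b_0-\vec b_1|^2\Big)^{1/2}=\frac v{\sqrt\alpha},$$
by Cauchy--Schwarz and $\alpha+\beta=1$.
\end{proof}

\section{Sketched computations}

I use Raussendorf's adaptive model (footnote~\ref{Rau}). An \emph{$\ell_2$MBQC} has an input $x\in\Z_2^n$ and finitely many independent boxes, not necessarily alike. Their sites are measured in a fixed order $t=1,\dots,T$, and sites of different boxes may be interleaved. The setting $q_t$ is an affine function of $x,s_1,\dots,s_{t-1}$. The outcome $s_t$ is drawn from the law prescribed by its box, given $q_t$ and the earlier settings and outcomes of that box. The output $o\in\Z_2^m$ is an affine function of $x,s_1,\dots,s_T$. Unused sites can be measured at the end and ignored. One may also draw the whole program at random, independently of $x$; the results below extend to this case by conditioning on the program.

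\begin{theorem}\label{main}
Consider an $\ell_2$MBQC with $m$ output bits, all of whose boxes have weight at most $1$. There is a random sketch $W$ of the input such that, for every distribution $\mu$ and every function $F$,
\begin{equation}\label{dom}
I(o)\le\E_W\,I(W)\qquad\text{and}\qquad\E\dim W\le m .
\end{equation}
Suppose moreover that every contextual box has at most $N$ sites and weight at most $w\in(0,1)$. Then $W$ can be chosen so that also
\begin{equation}\label{tail}
\E\,z^{\dim W}\le z^m,\qquad z:=w^{-1/(2N)}.
\end{equation}
\end{theorem}

The proof removes the measurements one at a time, beginning with the last. This order of induction is that of Evans and Schulman, and of Polyanskiy and Wu (footnote~\ref{ES}). They follow a set of wires, and an exact XOR gate can enlarge that set at no loss of information. I follow a vector space of linear forms instead, whose dimension is blind to the controller's additions.

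\begin{proof}
\emph{Fixing the types.} Write each box $B$ as a mixture witnessing its weight, using only global sections if $B$ is non contextual. By the chain rule, the probability of the outcomes $s$ given $x$ is $\prod_BP_B(s_B|q_B)$, which is linear in each box. We may therefore draw one component of each mixture in advance, independently of each other and of $x$. Call this choice $\tau$, and write $I_\tau$ for $I$ in the computation run on these components.

Let $L_t$ be the space of linear forms in the formal variables $x_1,\dots,x_n$, $s_1,\dots,s_t$. Additive constants do not change an observation, so inside a span I identify an affine form with its linear part. In this sense $q_t\in L_{t-1}$. Let $V_T\subset L_T$ be spanned by the output bits. Then $\dim V_T\le m$, and monotonicity gives
\begin{equation}\label{start}
I(o)\le I(o,\tau)=\E_\tau I_\tau(V_T).
\end{equation}

\emph{Going backwards.} For fixed $\tau$, I construct spaces $V_t\subset L_t$ for $t=T-1,\dots,0$, using auxiliary coins which are independent of the computation. Each step will satisfy
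\begin{equation}\label{step}
I_\tau(V_t)\le\E_{\rm coin}\,I_\tau(V_{t-1}),\qquad V_t\cap L_{t-1}\subset V_{t-1}.
\end{equation}
If $V_t\subset L_{t-1}$, put $V_{t-1}=V_t$. Otherwise I say that step $t$ \emph{visits} the box $B$ containing site $t$. In that case
$$V_t=U\oplus\langle s_t+c\rangle,\qquad U=V_t\cap L_{t-1},$$
for a form $c\in L_{t-1}$, chosen by some fixed rule. There are four cases, according to the component drawn for $B$.

\smallskip
\noindent\emph{Type (A).} Here $s_t=\alpha_t+\beta_tq_t$. Put $V_{t-1}=U+\langle c+\beta_tq_t\rangle$. The observation is unchanged.

\smallskip
\noindent\emph{Type (B), $t$ not the last site of $B$.} Then $s_t$, and hence $s_t+c$, is a fair bit independent of $x,s_1,\dots,s_{t-1}$. Put $V_{t-1}=U$. The value of $I_\tau$ is unchanged.

\smallskip
\noindent\emph{Type (B), $t$ the last site of $B$.} Write $g=\ell_0+h(\ell_1,\dots,\ell_k)$. In the computation,
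$$s_t+c=c'+h\big(\ell_1(q_B),\dots,\ell_k(q_B)\big)+e,\qquad c':=c+\ell_0(q_B)+\sum_{j\in B,\ j<t}s_j,$$
where $e$ is independent of $x,s_1,\dots,s_{t-1}$ and $\E(-1)^e=v$. Toss a coin and put
$$V_{t-1}=\begin{cases}U+\langle c',\ell_1(q_B),\dots,\ell_k(q_B)\rangle&\text{with probability }v^2,\\ U&\text{with probability }1-v^2.\end{cases}$$
Apply Lemma~\ref{noise}, with $Y$ the observation of $U$, $Z=(-1)^{c'+h}$ and $\eta=(-1)^e$. The pair $(Y,Z)$ is determined by the observation of the first of the two spaces, so (\ref{step}) follows by monotonicity.

\smallskip
\noindent\emph{Type (C).} Let $V_{t-1}$ be spanned by $U$, by $c$, by the $q_j$ with $j\in B$, $j\le t$, and by the $s_j$ with $j\in B$, $j<t$. The outcome $s_t$ is generated from these settings and outcomes with fresh randomness, so monotonicity applies.

\smallskip
The space $W:=V_0$ consists of forms in $x$ alone. Hence $I_\tau(W)=I(W)$, and (\ref{start}) and (\ref{step}) give $I(o)\le\E\,I(W)$. The construction used neither $\mu$ nor $F$.

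\emph{Counting dimensions.} Now let $\tau$ be random again. A visit to a box $B$ with $N_B$ sites gives
$$\dim V_{t-1}\le\dim V_t-1+\xi,$$
where $\xi$ counts the generators added to $U$ which are not already in $U$. For type (A), $\xi\le1$. For type (B), $\xi\le k+1\le 2N_B$, and $\xi\ne0$ has probability at most $v^2$. For type (C), $\xi\le1+N_B+(N_B-1)=2N_B$. In each case the mean of $\xi$ is at most the cost.

Condition on all components and coins consulted at the steps $T,\dots,t+1$. They determine $V_t$, and so whether step $t$ is a visit. If it is the first visit to $B$, the component of $B$ has not been consulted and still has its original distribution. The conditional mean of $\xi$ is then at most the average cost of $B$, which is at most $1$.

At a later visit to $B$, always $\xi\le1$. For type (A) this is clear. For type (B), site $t$ is not the last site of $B$, so $\xi=0$. For type (C), the first visit inserted all the forms $q_j,s_j$ with $j\in B$, $j\le t$, and by the inclusion in (\ref{step}) they still lie in $V_t$. In particular $s_t\in V_t$, so $c\in U$, and $\xi=0$.

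The mean dimension therefore never increases, and $\E\dim W\le m$.

For (\ref{tail}) it is enough to show that the conditional mean of $z^\xi$ is at most $z$ at every visit. This is clear when $\xi\le1$, which leaves the first visit to a contextual box. There $\xi$ is an integer between $0$ and $2N$, so $z^\xi-1\le\xi(z-1)z^{2N}$. Taking means gives $\E z^\xi\le1+wz^{2N}(z-1)=z$.
\end{proof}

When the resource is a single global section and $m=1$, only case (A) occurs. The output is then a function of one linear form in $x$, which is the theorem of Raussendorf and Dridi. For non contextual boxes it follows that the bias on a function $f$ is at most $\lambda$. Here is what survives of that inequality for contextual boxes.

\begin{corollary}\label{bias}
Consider an $\ell_2$MBQC with one output bit, whose boxes have weight at most $1$. For any $f$ and $\mu$, let $b=\E(-1)^{o+f(x)}$, and let $\lambda$ be as in Lemma~\ref{small}.
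\begin{enumerate}
\item[(i)] If $\lambda<1$, then $b^2\le\lambda+1/(2\log_2(1/\lambda))$.
\item[(ii)] If the contextual boxes have at most $N$ sites and weight at most $w\in[\frac12,1)$, then
$$b\le2^{1/4}\lambda^\gamma,\qquad\gamma=\frac{\log_2(1/w)}{2N}.$$
\item[(iii)] For uniform $x$, $\sum_i\E(-1)^{o+x_i}\le1$, the value attained by $o=x_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $d=\dim W$. By (\ref{cs}), (\ref{dom}) and Lemma~\ref{small}(i), $b^2\le\E\min(1,2^{d/2}\lambda)$.

(i) Let $D=2\log_2(1/\lambda)$. The minimum is at most $\lambda+d/D$, by convexity for $d\le D$ and trivially for $d\ge D$. Now use $\E d\le1$.

(ii) Here $z=2^\gamma$ and $2\gamma\le1$. The minimum is at most $(2^{d/2}\lambda)^{2\gamma}=z^d\lambda^{2\gamma}$, so (\ref{tail}) gives $b^2\le z\lambda^{2\gamma}\le\sqrt2\,\lambda^{2\gamma}$.

(iii) Combine (\ref{cs}), (\ref{dom}) and Lemma~\ref{small}(ii).
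\end{proof}

The number of boxes appears in none of these bounds. The inner product $x_1x_2+\cdots+x_{n-1}x_n$ has $\lambda=2^{-n/2}$ on uniform inputs. Its bias thus satisfies $b^2\le2^{-n/2}+1/n$, and is exponentially small in case (ii). Hence \emph{boxes of weight at most one do not compute reliably}.

\section{Reliable computations}

\begin{theorem}\label{thresholds}
Let $N\ge2$. With an unlimited supply of copies, the resources below behave as follows. In the last three rows the observables may be chosen separately for each copy, and ``contextual'' means contextual for some choice.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
resource & contextual & not reliable & reliable\\ \hline
CHSH or Mermin box & $v>\frac12$ & $v\le\frac1{\sqrt3}\approx0.577$ & $v>\frac23$\\
$\rho_2(v)$, any spins & $v>\frac1{\sqrt2}$ & $v\le v_0\approx0.796$ & $v>\frac{\sqrt3}2$\\
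$\rho_N(v)$, equatorial & $v>2^{-(N-1)/2}$ & $v\le\frac1{\sqrt{N+1}}$ & $v\ge\frac{\sqrt e}{\sqrt{N+1}}$\\
$\rho_N(v)$, any spins & $v>2^{-(N-1)/2}$ & $v\le\frac1{1+\sqrt{N+1}}$ & $v\ge\frac{\sqrt e}{\sqrt{N+1}}$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The contextuality column is standard. Its first entry follows from (\ref{mermin}) and from the CHSH inequality $4v\le2$. The others follow from the Mermin--Ardehali inequalities\footnote{N.~D. Mermin, Phys. Rev. Lett. \textbf{65} (1990), 1838; M.~Ardehali, Phys. Rev. A \textbf{46} (1992), 5375. Explicitly, take $K(q)=\cos(\phi+\pi|q|/2)$ in (\ref{cos}), with $\phi=(1-N)\pi/4$. Then $\sum_qK(q)\,\E[(-1)^{\sum s_j}\mid q]=2^{N-1}v$. On a global section the same sum is ${\rm Re}\,e^{i\phi}\prod_j(\pm1\pm i)=\pm2^{(N-1)/2}$.}. In the next column the weight is at most $1$ by Proposition~\ref{weights}, so Corollary~\ref{bias} applies.

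For the last column I use von Neumann's method of repeated amplification, as in footnotes~\ref{Bra} and~\ref{OG}. Each resource provides an AND gate whose bias $\delta>0$ does not depend on its input. In the first row $\delta=v$. In the others take $\phi_1=\pi q_1/2$, $\phi_2=\pi q_2/2-\pi/4$ and the remaining angles zero in (\ref{cos}), which gives $\delta=v/\sqrt2$. One such gate selects between bits $a$ and $a'$ by computing $a+x_i(a+a')$. A binary tree of selectors\footnote{Such trees are used in M.~Paw{\l}owski \emph{et al.}, \emph{Information causality as a physical principle}, Nature \textbf{461} (2009), 1101.} over the truth table of $f$ evaluates $f$. Only the $n$ gates on the selected path affect the result, so the bias is exactly $\delta^n$ on every input.

Suppose next that some gate turns independent bits, whose signs have mean $\beta$, into a bit whose sign has mean $A(\beta)$, where $A$ is an odd polynomial with $A'(0)>1$. Choose $b_0>0$ with $A(\beta)>\beta$ on $(0,b_0]$. Feeding the gate independent evaluations of $f$ changes the bias from $\beta$ to $A(\beta)$ on every input. The iterates of $\delta^n$ must exceed $b_0$ at some stage, since otherwise they would increase to a fixed point in $(0,b_0]$. As $b_0$ does not depend on $f$, the resource computes reliably.

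In the first row the majority of three bits, which uses one AND gate, has $A(\beta)=v(3\beta-\beta^3)/2$. This is the known bound $2/3$. For $\rho_N(v)$ take $\phi_j(q_j)=(-1)^{q_j}\theta$, and add the constant $\theta-\pi/2$ to $\phi_1$. Given bits $y_0,\dots,y_N$, set $q_j=y_0+y_j$ and output $y_0+s_1+\cdots+s_N$. By (\ref{cos}), the sign of the output has mean $v\sin\big(\theta\sum_{j=0}^N(-1)^{y_j}\big)$. Hence
$$A(\beta)=v\,{\rm Im}\,(\cos\theta+i\beta\sin\theta)^{N+1}.$$
With $\theta=\arcsin(1/\sqrt{N+1})$,
$$A'(0)=v(N+1)\sin\theta\cos^N\theta=v\sqrt{N+1}\,(1+1/N)^{-N/2}.$$
For $N=2$ this is $2v/\sqrt3$. For all $N$ it exceeds $v\sqrt{(N+1)/e}$.
\end{proof}

The first row for $N=2,3$, and the third for $N\ge4$, give contextual quantum resources on every number $N\ge2$ of sites which do not compute reliably. As $N$ grows, the ratio between the visibility needed for computation and the visibility needed for contextuality grows exponentially.

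The theorem has a purely classical consequence. The sum of the outcomes of a CHSH box is an AND gate with independent error $\varepsilon=(1-v)/2$. So \emph{circuits of exact XOR gates and $\varepsilon$-noisy AND gates, with arbitrary fan-out, do not compute reliably when}
$$\frac{3-\sqrt3}6\approx0.2113\le\varepsilon\le\frac12 .$$
In this range the conclusion of Shutty, Wootters and Hayden no longer needs their conjecture. Brassard \emph{et al.} collapse communication complexity by running such circuits on distributed bits, making each AND gate, of bias $v^2$, from two CHSH boxes of visibility $v$. Whatever the circuit, this method needs $v^2>1/\sqrt3$, that is, a CHSH winning probability above $(1+3^{-1/4})/2\approx0.880$. It therefore cannot reach the quantum value $0.854$.

\section{Conclusion}

I have extended the theorem that non contextual MBQC is linear to resources of weight at most one. Linearity becomes domination by a random sketch of mean dimension at most one. The reason is a balance between two effects. Traced back through a measurement, one linear form may split into several, or it may be erased by noise, and the weight bounds the mean number of forms that result. For GHZ states this balance gives the computational threshold up to a constant factor.

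I have not determined the exact thresholds. For Mermin's system the range $1/\sqrt3<v\le2/3$ remains open, and (\ref{dom}) itself fails there. To see this, let $x\in\Z_2^3$ be uniform, let $F=(-1)^{x_3+x_1x_2}$, and evaluate $x_3+x_1x_2$ with one box, so that $I(o)=v^2$. The function $F$ has four Fourier coefficients $\pm\frac12$, on a coset not containing $0$. Sketches of dimension $0,1,2,3$ thus have $I(W)\le0,\frac14,\frac12,1$, whence $I(W)\le\frac13\dim W$, and (\ref{dom}) forces $v^2\le\frac13$. The constant $1/\sqrt3$ is therefore optimal for domination by sketches. Whether the weaker inequality of Corollary~\ref{bias}(iii) persists up to $v=2/3$ is the natural next question.

\end{document}
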